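# Tight Bounds for Finding Temporally Connected Subgraphs of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casteigts, Komusiewicz, and Morawietz proved that it is NP-hard to decide whether a temporal graph has a nontrivial temporally connected subgraph. Their reductions need lifetime 11 for directed graphs and 55 for undirected graphs with strict paths. We determine the exact lifetime at which hardness begins. In directed graphs, it is 2 for strict paths, 3 for non-strict paths, and 4 for proper labelings. In undirected graphs with strict paths, it is 3. The problem is polynomial-time solvable below each threshold.

For happy undirected graphs, where every fixed lifetime is tractable, we prove hardness for maximum degree 5 and logarithmic lifetime. Degree 5 is optimal. Under the Exponential Time Hypothesis, this result also shows that the running times $2^{O(n)}$ and $2^{2^{O(L)}}n^{O(1)}$ are optimal, where $n$ is the number of vertices and $L$ the lifetime. Finally, we prove hardness for bounded pathwidth. These results answer the questions of the above authors on running time, maximum degree, and treewidth.

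## 1 Introduction

A *temporal graph* $\mathcal G=(G,\lambda)$ consists of a finite loopless graph $G$, directed or undirected, and a nonempty finite set $\lambda(e)$ of positive integer *labels* for each edge $e$. We call $G$ the *underlying graph* and the largest label $L$ the *lifetime*. The edges carrying a given label form a *snapshot*. A *temporal path* uses one label of each of its edges, and these labels must increase (the *strict* setting) or must not decrease (the *non-strict* setting). Temporal walks are defined in the same way. The graph is *temporally connected* (TC) if every vertex reaches every other vertex by a temporal path.

Two restrictions on labelings are standard [4]. A temporal graph is *simple* if each edge has one label. It is *proper* if adjacent edges share no label or, in the directed case, if no label occurs on both an incoming and an outgoing arc of a vertex. Strict and non-strict paths coincide in proper graphs. A graph that is simple and proper is called *happy*.

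A vertex set $S$ is a *closed tcc* if $\mathcal G[S]$ is TC; we do not require maximality. Bhadra and Ferreira [2] showed that finding a largest closed tcc is NP-hard. Lopes Costa et al. [8] studied the parameters solution size and lifetime, and showed that their combination gives an FPT algorithm for undirected graphs in the non-strict setting. Deligkas et al. [6] showed that finding a largest closed tcc is NP-hard already for treewidth 2, but is FPT for treewidth combined with the lifetime or with the temporal degree.

The closest work to ours is that of Casteigts, Komusiewicz, and Morawietz [5], who proved that even the existence of a nontrivial closed tcc is NP-hard to decide. They showed this for happy directed graphs of lifetime 11, for simple undirected graphs of lifetime 55 in the strict setting, and for happy undirected graphs. In the last case, they excluded $2^{o(\sqrt n)}$ time under the Exponential Time Hypothesis (ETH). They asked whether $2^{O(\sqrt n)}$ time can be achieved there, and whether the problem is FPT for the maximum degree or for the treewidth.

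### 1.1 Our contributions

We study the problem introduced in [5]. It clearly belongs to NP.

> **Nontrivial TC Subgraph**
> **Input:** A temporal graph $\mathcal G$ with $n$ vertices.
> **Question:** Is there a *nontrivial* closed tcc, that is, one with at least 2 vertices if $\mathcal G$ is directed and at least 3 vertices if $\mathcal G$ is undirected?

**Theorem 1.1.** *For a fixed bound $L$ on the lifetime, Nontrivial TC Subgraph has the following complexity. The algorithms allow several labels per edge. The hardness results hold for simple graphs, and they exclude $2^{o(n)}$ time unless the ETH fails.*

| Setting | Polynomial | NP-complete | Hardness in [5] |
|---|---|---|---|
| directed, strict | $L=1$ | $L\ge 2$ | $L\ge 11$ |
| directed, non-strict | $L\le 2$ | $L\ge 3$ | $L\ge 11$ |
| directed, proper | $L\le 3$ | $L\ge 4$ | $L\ge 11$ |
| undirected, strict | $L\le 2$ | $L\ge 3$ | $L\ge 55$ |

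The remaining settings, undirected non-strict and undirected proper, are tractable for every fixed lifetime [8]. For them we prove the following two theorems.

**Theorem 1.2.** *Nontrivial TC Subgraph is NP-complete on happy undirected temporal graphs of maximum degree 5 and lifetime $O(\log n)$. Unless the ETH fails, it can be solved on these graphs neither in $2^{o(n)}$ time nor in $2^{2^{o(L)}}n^{O(1)}$ time.*

**Theorem 1.3.** *Nontrivial TC Subgraph is NP-complete on happy undirected temporal graphs of bounded pathwidth in which all but two vertices have degree at most 5.*

These results have the following implications.

1. Under the ETH, trying all vertex subsets is optimal up to a constant in the exponent, in every setting. In particular, there is no $2^{O(\sqrt n)}$-time algorithm for the undirected non-strict setting.
2. That setting can be solved in $2^{2^L}n^{O(1)}$ time (Proposition 2.7). Under the ETH, a doubly exponential dependence on the lifetime is therefore both necessary and sufficient.
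3. Unless P = NP, the problem is FPT neither for maximum degree nor for treewidth. Theorems 1.2 and 1.3 also hold for happy directed graphs, where the degree counts incoming and outgoing arcs. Simple graphs of maximum degree 4 are tractable in every setting (Proposition 2.6).
4. In every hard case of Theorem 1.1 and for every fixed $\epsilon>0$, it is NP-hard to distinguish no-instances from instances with a closed tcc of size at least $(1-\epsilon)n$. The gap proved in [5] thus holds at the optimal lifetimes.

### 1.2 Technical overview

Section 2 gives the algorithms. The hardness proofs in Theorem 1.1 share one reduction. We construct a TC graph, called a *frame*, whose vertices are arranged in a long cycle of bounded-size blocks, so that every nontrivial closed tcc must meet every block. Taking three copies of each stretch of the cycle then encodes 3-Coloring. Section 3 gives this reduction and three directed frames. Section 4 constructs an undirected frame of lifetime 3 from quadratic residues and a covering graph of large girth.

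For Theorems 1.2 and 1.3, we encode a formula in a directed network and attach it to a sparse *skeleton*. The skeleton is contained in every nontrivial closed tcc, and it supplies all reachabilities that the network does not (Section 5). We take two ideas from the connector paths of [5]: auxiliary vertices are served by early red and late blue paths, and the gossip bound excludes unwanted components. Where [5] gives each auxiliary vertex its own gadget attached to two common vertices, we use a single layered structure of bounded degree.

## 2 Structural Analysis and Polynomial Cases

We repeatedly use that a temporal walk between distinct vertices contains a temporal path between them. We also use the classical gossip bound, which applies after breaking ties between labels arbitrarily.

**Lemma 2.1** (Baker and Shostak [1])**.** *A simple undirected temporal graph with $n\ge4$ vertices that is TC in the strict setting has at least $2n-4$ edges.*

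**Lemma 2.2.** *Let $\mathcal G$ be a happy undirected temporal graph whose underlying graph is bipartite and has no 4-cycle. If all vertices of one side $Q$ have degree at most 2, then $\mathcal G$ has no nontrivial closed tcc.*

*Proof.* Suppose that $S$ is one. Then $G[S]$ is connected. It is not a tree, because in a tree the ends of a two-edge path are joined only by that path, which is temporal in at most one direction. So $G[S]$ contains a cycle, of length at least 6, and $|S\setminus Q|\ge3$. Hence $G[S]$ has at most $2|S\cap Q|\le 2|S|-6$ edges, contradicting Lemma 2.1. ∎

A *digon* is a pair of opposite arcs. Its ends always form a closed tcc.

**Lemma 2.3.** *A proper directed TC graph with at least two vertices and at most three distinct labels contains a digon.*

*Proof.* Assume that the labels lie in $\{1,2,3\}$ and that there is no digon. Every vertex $v$ has an in-neighbor, and a temporal path from $v$ to it has at least two arcs. So $v$ has an outgoing label at most 2. Symmetrically, $v$ has an incoming label at least 2. These labels differ, so every vertex has an outgoing label 1 or an incoming label 3.

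The head of an arc with label 1 has no outgoing label 1. Thus some arc has label 3. Its tail $c$ has no incoming label 3, so there is an arc $(c,f)$ with label 1, and $f$ has no outgoing label 1. A temporal path from $f$ to $c$ can then use only label 2. It is therefore a single arc, which gives a digon. ∎

An *alternating square* in a simple undirected temporal graph is a 4-cycle with two opposite edges whose labels are both smaller than both of the other two labels.

**Lemma 2.4.** *Let $\mathcal G$ be undirected and TC in the strict setting, with at least three vertices and at most two distinct labels. Then $\mathcal G$ has a closed tcc of size 3 or 4. If $\mathcal G$ is simple, then it contains a triangle or an alternating square.*

*Proof.* A triangle is a closed tcc, so assume that there is none. Then there are nonadjacent vertices $u,v$, and temporal paths $(u,a,v)$ and $(v,b,u)$, each using the smaller label first. If $a=b$, then $\{u,a,v\}$ is a closed tcc and $\mathcal G$ is not simple. Otherwise, $(a,u,b)$ and $(b,v,a)$ are also temporal paths. Then $\{u,a,v,b\}$ is a closed tcc, and in a simple graph it spans an alternating square. ∎

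**Proposition 2.5.** *The polynomial cases of Theorem 1.1 hold.*

*Proof.* In the directed strict setting with $L=1$, every temporal path is a single arc, so it suffices to look for a digon. The same test works for proper directed graphs with $L\le3$, by Lemma 2.3. In the undirected strict setting with $L\le2$, Lemma 2.4 lets us test only sets of size 3 and 4.

Consider the directed non-strict setting with snapshots $D_1,D_2$. If one of them has a directed cycle, answer yes. Otherwise, let $S$ be a closed tcc. Every sink of $D_1[S]$ reaches all of $S$ in $D_2[S]$. As $D_2$ is acyclic, $D_1[S]$ has exactly one sink $r$. Hence all of $S$ reaches $r$ in $D_1[S]$, and $r$ reaches all of $S$ in $D_2[S]$. Conversely, any set $S\ni r$ with these two properties is a closed tcc. For each $r$, we compute the largest such set by starting with all vertices and repeatedly deleting a vertex that violates one of the properties. ∎

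**Proposition 2.6.** *In every setting, Nontrivial TC Subgraph is polynomial-time solvable on simple temporal graphs of maximum degree 4.*

*Proof.* Answer yes if there is a digon. In the non-strict setting, also answer yes if a snapshot contains a directed cycle (directed case) or two adjacent edges (undirected case).

Otherwise, the edges can be linearly ordered so that every temporal path is increasing. In the directed non-strict case, break ties by the position of the tail in a topological order of the snapshot. In the other cases, break ties arbitrarily. Ignoring directions, Lemma 2.1 shows that a closed tcc $S$ with $|S|\ge4$ spans at least $2|S|-4$ edges. At most $4|S|-2(2|S|-4)=8$ edges thus have exactly one end in $S$.

It suffices to test all sets of size 3 and all connected components of graphs obtained by deleting at most 8 edges. ∎

The next bound makes the lifetime dependence of the tractability result of [8] explicit for our problem. It uses a folklore doubling argument (see [3]).

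**Proposition 2.7.** *In the undirected non-strict setting, Nontrivial TC Subgraph can be solved in $2^{2^L}n^{O(1)}$ time.*

*Proof.* If a snapshot has two adjacent edges, answer yes. Otherwise, each snapshot is a matching, so each vertex reaches at most $2^L$ vertices, including itself. For each vertex, test all subsets of the set that it reaches. ∎

## 3 Hardness on Directed Temporal Graphs of Small Lifetime

We first give the reduction shared by all four rows of Theorem 1.1. Throughout, the setting is either directed, or undirected and strict.

### 3.1 From frames to hardness

**Definition 3.1** (Frame)**.** A *frame of length $N$* is a simple temporal graph $\mathcal H$ whose vertices are partitioned into nonempty *blocks* $B_i$, $i\in\mathbb Z_N$, and whose edges are partitioned into *short* and *long* edges, such that:

- (F1) $\mathcal H$ is TC.
- (F2) The ends of each short edge lie in the same block or in consecutive blocks.
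- (F3) Every temporal walk has at most five edges, and at most one of them is long.
- (F4) Every nontrivial closed tcc meets every block.

**Lemma 3.2.** *Suppose that, for every odd $N\ge33$, a frame of length $N$ with lifetime $L$ and blocks of size $O(1)$ can be computed in time polynomial in $N$. Then, in the same setting, Nontrivial TC Subgraph is NP-hard on simple graphs of lifetime at most $L$, and it has no $2^{o(n)}$-time algorithm unless the ETH fails. If the frames are directed and happy, this holds on happy directed graphs.*

*Proof.* We reduce from 3-Coloring, which under the ETH cannot be solved in $2^{o(k)}$ time on graphs with $k$ vertices [7]. Let $F$ be a graph on $\{0,\dots,k-1\}$. By adding isolated vertices, we may assume that $k\ge3$ is odd.

**Construction.** Take a frame $\mathcal H$ of length $11k$. For each vertex $j$ of $F$, let $T_j=B_{11j}\cup\dots\cup B_{11j+10}$. The vertex set of $\mathcal G$ is $V(\mathcal H)\times\{1,2,3\}$. For each edge $uv$ of $\mathcal H$ with $u\in T_j$ and $v\in T_{j'}$, join $(u,c)$ to $(v,c')$, with the same label and direction, in exactly these cases:

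- $j=j'$ and $c=c'$;
- $j\ne j'$, unless $c=c'$ and $jj'\in E(F)$.

The graph $\mathcal G$ is simple and has $O(k)$ vertices. If $\mathcal H$ is directed and proper, so is $\mathcal G$. The projection $\pi(v,c)=v$ maps temporal paths to temporal walks. We call an edge of $\mathcal G$ short or long according to its projection.

**A 3-coloring implies a nontrivial closed tcc.** If $\chi$ is a proper 3-coloring of $F$, then $\bigcup_j T_j\times\{\chi(j)\}$ induces a copy of $\mathcal H$, which is TC.

**A nontrivial closed tcc implies a 3-coloring.** Let $S$ be a nontrivial closed tcc of $\mathcal G$. Then $\pi(S)$ is a closed tcc of $\mathcal H$, and $|\pi(S)|\ge2$ because $S$ spans an edge. In the undirected strict case, $|\pi(S)|=2$ is impossible: all edges of $\mathcal G[S]$ would have the same label, so $S$ would be a clique, and $\pi$ is injective on cliques. Thus $\pi(S)$ is nontrivial.

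By (F4), we can choose for each $j$ a vertex $x_j=(v_j,\chi(j))\in S$ with $v_j\in B_{11j+5}$. By (F2), every vertex within five short edges of $x_j$, ignoring directions, lies in $T_j\times\{\chi(j)\}$. By (F3), a temporal path from $x_j$ to $x_{j'}$ with $j\ne j'$ therefore contains exactly one long edge, and this edge joins $T_j\times\{\chi(j)\}$ to $T_{j'}\times\{\chi(j')\}$. If $jj'\in E(F)$, such an edge exists only when $\chi(j)\ne\chi(j')$. So $\chi$ is a proper coloring. ∎

**The implications of this reduction.** For Implication 4, use a frame of length $Ck$, for a large odd constant $C$. Treat the blocks outside $T_0,\dots,T_{k-1}$ as one more set $T_k$, corresponding to an isolated vertex of $F$, and keep only the copy $T_k\times\{1\}$. The proof is unchanged. In a yes-instance, the copy of $\mathcal H$ misses $O(k)$ vertices, with a constant independent of $C$, while $n\ge Ck$.

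### 3.2 Three directed frames

Let $N\ge33$ be odd.

**Lemma 3.3.** *In the directed strict setting, there is a frame of length $N$ with lifetime 2 and blocks of size 7.*

*Proof.* The blocks are $B_i=\{i\}\times\mathbb Z_7$. Let $Q=\{1,2,4\}$, so that $-Q=\{3,5,6\}$ and $Q-Q=\mathbb Z_7$. There is an arc $(x,y)$ exactly when $y-x$ appears in this table.

| Label | Differences $y-x$ |
|---|---|
| 1 (short) | $\{1\}\times(-Q)$ |
| 2 (long) | $\{0,1\}\times Q$; the pair $(-1,0)$; and $\{d\}\times\mathbb Z_7$ for odd $d$ with $3\le d\le N-2$ |

No difference is listed twice. As $N$ is odd, none is listed together with its negative. So the graph is simple and has no digon. Properties (F2) and (F3) are immediate.

For (F1), each unlisted nonzero difference is the sum of a difference with label 1 and one with label 2:

- $(0,-q)=(1,-q)+(-1,0)$ for $q\in Q$;
- $(1,0)=(1,3)+(0,4)$;
- $(2,q'-q)=(1,-q)+(1,q')$ for $q,q'\in Q$;
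- $(d,t)=(1,3)+(d-1,t-3)$ for even $d$ with $4\le d\le N-1$.

For (F4), let $S$ be a nontrivial closed tcc and let $x\in S\cap B_i$. Then $x$ has an in-neighbor in $S$. A temporal path from $x$ to it has two arcs, since there is no digon. Its first arc has label 1 and enters $B_{i+1}$. Repeating this step shows that $S$ meets every block. ∎

**Lemma 3.4.** *In the directed non-strict setting, there is a frame of length $N$ with lifetime 3 and blocks of size 3.*

*Proof.* Let $B_i=\{a_i,b_i,x_i\}$, with the following arcs for all $i,j\in\mathbb Z_N$.

| Label | Arcs |
|---|---|
| 1 (short) | $(b_i,x_i)$ and $(x_i,a_i)$ |
| 2 (long) | $(a_i,b_j)$ |
| 3 (short) | $(b_i,x_{i+1})$ and $(x_i,a_{i+1})$ |

A temporal walk has at most two arcs with label 1, one with label 2, and two with label 3. This gives (F3), and (F2) is immediate. Every vertex reaches some $a_i$ using only label 1, and is reached from some $b_j$ using only label 3 (possibly by an empty path). This gives (F1).

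A nontrivial closed tcc $S$ spans a directed cycle, so it contains vertices of all three kinds. Let $x_i\in S$. All paths below lie in $S$. A temporal path from $x_i$ to a $b$-vertex ends with label 2, so it starts with label 1, and $a_i\in S$. A temporal path from $a_i$ to $x_i$ starts with label 2, so it ends with label 3, and $b_{i-1}\in S$. A temporal path from $b_{i-1}$ to $a_i$ cannot end with label 1, because arcs with label 1 stay inside a block. So it ends with $(x_{i-1},a_i)$, and $x_{i-1}\in S$. This proves (F4). ∎

**Lemma 3.5.** *There is a happy directed frame of length $N$ with lifetime 4 and blocks of size 5.*

*Proof.* Let $B_i=\{y_i,p_i^0,p_i^1,q_i^0,q_i^1\}$, with the following arcs for all $i,j\in\mathbb Z_N$ and $e\in\{0,1\}$.

| Label | Arcs |
|---|---|
| 1 (short) | $(p_i^e,y_{i+1})$ and $(q_i^e,y_{i+1})$ |
| 2 (short) | $(y_i,p_i^e)$ |
| 3 (long) | $(p_i^e,q_j^e)$ |
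| 4 (short) | $(q_i^e,p_i^{1-e})$ and $(q_i^0,y_i)$ |

The incoming and outgoing labels are $\{1,4\}$ and $\{2\}$ at $y$-vertices, $\{2,4\}$ and $\{1,3\}$ at $p$-vertices, and $\{3\}$ and $\{1,4\}$ at $q$-vertices. So the graph is happy. It has no digon, and it satisfies (F2) and (F3). Each vertex reaches some $y_i$ by time 1, all $q$-vertices by time 3, and all vertices by time 4. This gives (F1).

Let $S$ be a nontrivial closed tcc. By Lemma 2.3, all four labels occur in $\mathcal H[S]$, so $S$ contains some $y_i$. It also contains an out-neighbor $p_i^e$ of $y_i$. We now follow three temporal paths inside $S$.

1. A path from $p_i^e$ to $y_i$ has at least two arcs, so it cannot end with label 1. Hence $q_i^0\in S$.
2. The only temporal path from $y_i$ to $q_i^0$ is $(y_i,p_i^0,q_i^0)$. Hence $p_i^0\in S$.
3. A path from $q_i^0$ to $p_i^0$ has at least two arcs, so it cannot start with label 4. Hence $y_{i+1}\in S$.

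This proves (F4). ∎

Lemmas 3.2–3.5 establish the three directed hardness results of Theorem 1.1.

## 4 Hardness for Strict Undirected Temporal Graphs of Lifetime 3

The following lemma, together with Lemma 3.2, completes the proof of Theorem 1.1.

**Lemma 4.1.** *In the undirected strict setting, a frame of length $N\ge33$ with lifetime 3 and blocks of size $O(1)$ can be computed in time polynomial in $N$.*

### 4.1 Construction

Let $T=\mathbb Z_{31}\setminus\{0\}$ be the set of *types*, and let $R$ be the set of nonzero squares modulo 31. The sets $R$ and $-R$ partition $T$. Moreover, $R$ is a Paley difference set: $|R\cap(R+\delta)|=7$ for each $\delta\ne0$ (see [11]).

Define a bipartite graph $J$ on $T\times\{0,1\}$, where the second coordinate is the *side*. Join $(s,0)$ and $(t,1)$ whenever $t\notin\{s,-s\}$. Give this edge label 1 if $s+t\in R$, and label 3 if $s+t\in-R$.

We next take a finite cover of $J$ with girth at least 11, by a standard construction. Free groups are residually finite [9]. Hence there is a finite group $\Gamma$ with elements $\gamma_e$, one for each edge $e$ of $J$, such that no nonempty reduced word of length at most 10 in these elements and their inverses equals the identity. Let $\tilde J$ have vertex set $V(J)\times\Gamma$. For each edge $e=uv$ of $J$ with $u$ on side 0 and each $g\in\Gamma$, join $(u,g)$ to $(v,g\gamma_e)$. A cycle of length at most 10 would give a forbidden word. Types, sides, and labels are inherited from $J$. The graph $\tilde J$ is fixed and does not depend on $N$.

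The blocks of $\mathcal H$ are $B_i=\{i\}\times V(\tilde J)$, again with inherited types and sides.

**Short edges.** Let $xy$ be an edge of $\tilde J$ with $x$ on side 0, and let $i\in\mathbb Z_N$. If $xy$ has label 1, join $(i,x)$ and $(i,y)$ with label 1. If it has label 3, join $(i,y)$ and $(i+1,x)$ with label 3.

Let $H_0$ be the graph of short edges. It covers $\tilde J$, so its girth is at least 11. A vertex of type $s$ has exactly one $H_0$-neighbor of each type $t\notin\{s,-s\}$, and no other $H_0$-neighbor. The corresponding edge has label 1 exactly when $s+t\in R$.

**Long edges.** Join two vertices with label 2 if their types sum to 0 and their distance in $H_0$ is at least 4, possibly infinite.

The graph $\mathcal H$ is simple and satisfies (F2) and (F3).

### 4.2 The graph $\mathcal H$ is temporally connected

Let $u,v$ be distinct vertices of types $s,t$ that are not adjacent in $H_0$. The set $(R-s)\cap(R+t)$ has at least seven elements, so at least four of them lie outside $\{0,s,-t\}$. For each such element $r$, we have $s+r\in R$ and $t-r\in-R$. Thus $u$ has a neighbor $x_r$ of type $r$ via label 1, and $v$ has a neighbor $y_r$ of type $-r$ via label 3. Different values of $r$ give different vertices $x_r$ and different vertices $y_r$.

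We claim that, for some $r$, the distance between $x_r$ and $y_r$ in $H_0$ is at least 4. If $u$ and $v$ have distance at least 6, every $r$ works. Otherwise, let $P$ be a shortest path from $u$ to $v$. It has between two and five edges. Choose $r$ so that $x_r$ is not the second vertex of $P$ and $y_r$ is not its second-to-last vertex. Then $(x_r,P,y_r)$ is a non-backtracking walk of length between 4 and 7. Together with a path of length at most 3 between its ends, it would yield a cycle of length at most 10. This proves the claim.

So $x_ry_r$ is a long edge, and $(u,x_r,y_r,v)$ is a temporal walk with labels $1,2,3$. This proves (F1).

### 4.3 A nontrivial closed tcc meets every block

**Claim 4.2.** *$\mathcal H$ contains no triangle and no alternating square.*

*Proof.* By the girth of $H_0$ and the distance condition, a cycle of length at most 4 has at least two long edges.

In a triangle, the two long edges force the ends of the third edge to have the same type. No edge has this property.

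In an alternating square, adjacent edges have different labels, so the two long edges are opposite. The other two edges then both have label 1 or both have label 3. But if one of them joins types $s,t$, the other joins types $-s,-t$, and exactly one of $s+t$ and $-s-t$ lies in $R$. ∎

Let $S$ be a nontrivial closed tcc. Let $D$ be the set of vertices that are incident in $\mathcal H[S]$ with both label 1 and label 3.

**Claim 4.3.** *$D$ is nonempty, and every short edge of $\mathcal H[S]$ with one end in $D$ has both ends in $D$.*

*Proof.* By Lemma 2.4 and Claim 4.2, all three labels occur in $\mathcal H[S]$. Let $aa'$ be an edge with label 1, and let $b$ be an end of an edge with label 3. Suppose that $D=\emptyset$. Then $b\notin\{a,a'\}$, and temporal paths in $\mathcal H[S]$ from $b$ to $a$ and to $a'$ can use only label 2. Both are single edges, so $\{a,a',b\}$ is a triangle, a contradiction.

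Now let $w\in D$, and let $uw$ and $wv$ be any edges of $\mathcal H[S]$ with labels 1 and 3, respectively. Consider a temporal path in $\mathcal H[S]$ from $v$ to $u$. It is not a single edge, as there is no triangle. Suppose that it is $(v,a,u)$, with labels $p<q$. Then $a\ne w$, and the cycle $(u,w,v,a)$ has labels $1,3,p,q$. Since $\max(1,p)<\min(3,q)$, this is an alternating square. So the path has labels $1,2,3$, which shows that $u,v\in D$. ∎

By Claim 4.3, a vertex of $D\cap B_i$ on side 0 has a neighbor in $D\cap B_i$ on side 1, via label 1. A vertex of $D\cap B_i$ on side 1 has a neighbor in $D\cap B_{i+1}$ on side 0, via label 3. Hence $D$ meets every block. This proves (F4) and Lemma 4.1. ∎

## 5 Hardness on Undirected Happy Temporal Graphs

We prove Theorems 1.2 and 1.3 through an intermediate problem on directed graphs.

**Definition 5.1** (Network)**.** A *network* $\mathcal N$ is a simple directed temporal graph without digons in which arcs sharing an endpoint have different labels. Its vertices are partitioned into

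- *sources* $A=\{a_i\mid i\in\mathbb Z_m\}$, which have no incoming arcs,
- *sinks* $B=\{b_i\mid i\in\mathbb Z_m\}$, which have no outgoing arcs,
- a set $X$ of *choice vertices*, and
- a set of *helpers*,

where $m\ge5$. A set $Y\subseteq X$ is a *solution* if, after deleting $X\setminus Y$, every vertex of $A\cup Y$ reaches every other vertex of $B\cup Y$.

### 5.1 Construction

Given a network $\mathcal N$ of lifetime $\tau$, we construct an undirected temporal graph $\mathcal G$.

**Middle edges.** Replace each arc $(u,v)$ by an undirected path $(u,w,v)$ through a new *subdivision vertex* $w$. The resulting edges are the *middle edges*. The helpers and subdivision vertices together are the *attached vertices*. Let $K\ge1$ be an integer such that there are at most $Km$ attached vertices, and set $M=4K+10$.

**Skeleton.** Let $W=\mathbb Z_m\times\{0,\dots,M\}$. The vertex $(i,j)$ lies in *column* $i$ and on *level* $j$. Identify $a_i$ with $(i,0)$ and $b_i$ with $(i,M)$. For $j\ge1$, join $(i,j)$ to $(i,j-1)$ by a *red* edge and to $(i+s_j,j-1)$ by a *blue* edge, where $s_j=1$ for even $j$ and $s_j=2$ for odd $j$. Each color forms $m$ disjoint paths from level $M$ to level 0 that cover $W$.

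**Attachments.** Assign distinct pairs $(i,r)\in\mathbb Z_m\times\{1,\dots,K\}$ to the attached vertices. Join the vertex $z$ with pair $(i,r)$ to $\mathrm{hi}(z)=(i,M-2r-1)$ by an *entry edge* and to $\mathrm{lo}(z)=(i,2r+1)$ by an *exit edge*. We call these two skeleton vertices a *high slot* and a *low slot*. All slots lie on odd levels. Low slots have levels between 3 and $2K+1$, and high slots have levels between $2K+9$ and $M-3$.

**Labels.** In the following table, every label in a row is smaller than every label in the next row.

| Edges | Label |
|---|---|
| entry edges | $1$ |
| red edges between levels $j$ and $j-1$ | $M+2-j$ |
| $uw$ and $wv$, for an arc $(u,v)$ with label $t$ | $M+2t$ and $M+2t+1$ |
| blue edges between levels $j$ and $j-1$ | $2M+2\tau+2-j$ |
| exit edges | $2M+2\tau+2$ |

The graph $\mathcal G$ is happy. Skeleton vertices on levels $1,\dots,M-1$ have degree at most 5, and subdivision vertices have degree 4. Choice vertices keep their degree from $\mathcal N$. Sources, sinks, and helpers gain two edges.

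**Observation 5.2.**

1. *Temporal paths of middle edges between vertices of $\mathcal N$ correspond exactly to temporal paths of $\mathcal N$.*
2. *A temporal path of red edges either only descends through the levels or is a single ascending edge. The same holds for blue edges.*
3. *The skeleton has no 4-cycle.*

*Proof.* The first two statements follow from the order of the labels. For the third, a 4-cycle would contain two vertices of some level $j$ with two common neighbors. A common neighbor below requires their columns to differ by $\pm s_j$, and one above requires $\pm s_{j+1}$. As $m\ge5$, the residues $\pm1,\pm2$ are distinct. So there is at most one common neighbor. ∎

### 5.2 A solution implies a nontrivial closed tcc

**Lemma 5.3.** *If $Y$ is a solution, then $S=V(\mathcal G)\setminus(X\setminus Y)$ is a closed tcc.*

*Proof.* Each vertex of $S\setminus Y$ reaches a source before the first middle label, using its entry edge if it is attached and then descending red edges. Each vertex of $S\setminus Y$ is reached from a sink after the last middle label, using descending blue edges and then its exit edge if it is attached. The middle edges provide all paths from $A\cup Y$ to $B\cup Y$. Concatenation connects every ordered pair of $S$. ∎

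### 5.3 A nontrivial closed tcc implies a solution

Let $S$ be a nontrivial closed tcc. A vertex of $S\cap W$ is *red-complete* if $S$ contains its whole red path down to level 0. It is *blue-complete* if $S$ contains its whole blue path up to level $M$.

**Lemma 5.4.** *Let $u\in S\cap W$ lie on level $j$.*

1. *Suppose that $j\le M-2$ and that $u$ is neither a high slot nor red-complete. Then every temporal path from $u$ in $\mathcal G[S]$ stays in $W$ on levels at most $j+2$, except that its last edge may be an exit edge leaving $W$.*
2. *Suppose that $j\ge2$ and that $u$ is neither a low slot nor blue-complete. Then every temporal path to $u$ in $\mathcal G[S]$ stays in $W$ on levels at least $j-2$, except that its first edge may be an entry edge entering $W$.*

*Proof.* In the first case, the path has no entry edge, since such an edge could only come first. Its red part, possibly empty, cannot reach level 0. By Observation 5.2, this part ends on a level between 1 and $j+1\le M-1$. These levels have no middle edges. So the path continues only with blue edges, which raise the level by at most one, and possibly a final exit edge.

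The second case follows by reading the path backward. This exchanges red with blue, entry with exit, and level $j$ with level $M-j$. ∎

**Lemma 5.5.** *$S$ contains $W$.*

*Proof.* We may assume that $S$ is an inclusion-minimal nontrivial closed tcc. Then $G[S]$ has minimum degree at least 2. Indeed, deleting a vertex of degree 1 preserves temporal connectivity. Minimality would then force $G[S]$ to be a path on three vertices, which is not TC.

**Step 1: $S\not\subseteq W$.** Suppose that $S\subseteq W$. By Observation 5.2, a temporal path in the skeleton gains at most two levels. Applying this to a path from a lowest to a highest vertex of $S$ shows that $S$ lies in three consecutive levels. These levels induce a bipartite graph without 4-cycles, in which the two outer levels form a side of maximum degree 2. This contradicts Lemma 2.2.

**Step 2: $S$ contains a vertex $u$ that is not a slot and has level between 2 and $M-2$.** Delete the levels $2,\dots,M-2$ from $\mathcal G$. This removes all entry and exit edges. The remainder is bipartite. One side is $V(\mathcal N)$. The other consists of the subdivision vertices and the levels 1 and $M-1$, and its vertices have degree 2.

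The remainder has no 4-cycle, because the skeleton has none, $\mathcal N$ has no digon, and no arc joins two sources or two sinks. By Lemma 2.2, $S$ must therefore contain a deleted vertex. If this vertex is a slot, it has only one neighbor outside $W$, so it has a neighbor in $S\cap W$. That neighbor lies on an even level between 2 and $M-2$, and is not a slot.

**Step 3: $S$ meets every level from $2K+1$ to $2K+9$.** By Step 1, there is a vertex $z\in S\setminus W$. If $u$ is red-complete, then $G[S\cap W]$ connects $u$ to level 0. Otherwise, Lemma 5.4 shows that a temporal path from $u$ to $z$ stays in $W$ until it reaches a low slot. In both cases, $G[S\cap W]$ connects $u$ to a level at most $2K+1$. Symmetrically, it connects $u$ to a level at least $2K+9$. Skeleton edges join consecutive levels, so $S$ meets every level in between.

**Step 4: $S$ contains $W$.** Let $j=2K+6$. A vertex of $S$ on level $j-1$ or $j$ is not a slot. By Step 3, it must reach a vertex on level $j+3$ and be reached from a vertex on level $j-5$. By Lemma 5.4, it is therefore both red-complete and blue-complete. Since $s_j=1$, we obtain
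$$(i,j)\in S\ \Longrightarrow\ (i,j-1)\in S\ \Longrightarrow\ (i-1,j)\in S .$$
As $S$ meets level $j$, it contains that whole level. The red paths down from level $j$ and the blue paths up from it cover $W$. ∎

**Lemma 5.6.** *$Y=S\cap X$ is a solution.*

*Proof.* Let $u\in A\cup Y$ and $v\in B\cup Y$ be distinct. By Lemma 5.5, there is a temporal path $P$ from $u$ to $v$ in $\mathcal G[S]$.

The first edge of $P$ is a middle edge. For $u\in Y$, there are no other edges. For $u\in A$, a path starting with a red or blue edge stays on the levels $0,1,2$ by Observation 5.2, since level 1 has no middle edges and these levels have no slots. Such a path cannot reach $v$.

Symmetrically, the last edge of $P$ is a middle edge. So all its edges are middle edges, and $P$ corresponds to a temporal path of $\mathcal N$ that avoids $X\setminus Y$. ∎

Thus $\mathcal G$ has a nontrivial closed tcc if and only if $\mathcal N$ has a solution.

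### 5.4 Two networks for satisfiability

Let $\varphi$ be a CNF formula with $m\ge5$ clauses, indexed by $\mathbb Z_m$. Assume that each clause has at most three literals and each variable occurs in at most three clauses. Deciding satisfiability of such formulas is NP-hard, by a linear-size reduction from 3-SAT [10]. Under the ETH, it cannot be done in $2^{o(m)}$ time [7]. Let $\Lambda$ contain both literals of each variable that occurs in $\varphi$, so that $|\Lambda|\le6m$.

A network *represents* $\varphi$ if each choice vertex carries a literal and the following conditions hold.

- (R1) The out-neighbors of $a_i$ are choice vertices carrying exactly the literals of clause $i$. Arcs leaving sources have smaller labels than all other arcs.
- (R2) A choice vertex carrying $\ell$ reaches no choice vertex carrying $\bar\ell$. It reaches every other choice vertex and every sink, by temporal paths whose inner vertices are helpers.

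Such a network has a solution if and only if $\varphi$ is satisfiable. Indeed, for a satisfying assignment, the choice vertices carrying true literals form a solution. Conversely, a solution contains an out-neighbor of every source and no two complementary literals.

The two networks below use standard devices for testing inequality. The first is the up-and-down tree circuit that computes, for each input, the disjunction of all other inputs. The second compares keys at two hubs in opposite orders.

**Proof of Theorem 1.2.** Let $X=\Lambda$. Take a complete binary tree of the smallest depth $d$ that has at least $|\Lambda|+m$ leaves. Assign a distinct leaf $f(y)$ to each literal or sink $y$. Create helpers $U_x,D_x$ for each non-root node $x$. Add the following arcs whenever both ends exist:

- $(a_i,\ell)$ for each literal $\ell$ of clause $i$;
- $(\ell,U_{f(\ell)})$ for each $\ell\in\Lambda$;
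- $(U_x,U_{\mathrm{parent}(x)})$, $(U_x,D_{\mathrm{sibling}(x)})$, and $(D_{\mathrm{parent}(x)},D_x)$ for each non-root node $x$;
- $(D_{f(\ell)},\bar\ell)$ for each $\ell\in\Lambda$, and $(D_{f(b_i)},b_i)$ for each sink.

The helpers induce an acyclic graph. For leaves $x,y$, it has a directed path from $U_x$ to $D_y$ exactly when $x\ne y$, because such a path climbs the tree, crosses to a sibling, and descends.

Each helper has in-degree and out-degree at most 2. Split it into two helpers joined by an arc, the first receiving the incoming arcs and the second sending the outgoing arcs. Now helpers, sources, and sinks have degree at most 3, and literals have degree at most 5. Paths of helpers have fewer than $4d$ arcs.

Give each arc a *stage*, as follows.

- Arcs leaving sources have stage 1, and arcs leaving literals have stage 2.
- An arc between helpers has stage $2+p$, where $p$ is the length of a longest path of helpers ending with that arc.
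- The remaining arcs have stage $4d+3$.

Greedily color the arcs with $\{1,\dots,9\}$ so that arcs sharing an endpoint get different colors. An arc of stage $\sigma$ and color $c$ receives label $9(\sigma-1)+c$.

Every directed path from a literal through helpers to a literal or sink is now temporal. A temporal path that arrives at a literal from a helper cannot continue. Hence (R1) and (R2) hold.

The network has $O(m)$ vertices and arcs and lifetime $O(\log m)$, so we can take $K=O(1)$. Then $\mathcal G$ has $n=\Theta(m)$ vertices, lifetime $O(\log m)$, and maximum degree 5. It is a yes-instance exactly when $\varphi$ is satisfiable. Either running time in the theorem would decide $\varphi$ in $2^{o(m)}$ time. ∎

**Proof of Theorem 1.3.** Create one choice vertex $o$ for each occurrence of a literal in a clause, carrying that literal $\ell(o)$. The helpers are two *hubs* $z_1,z_2$ and two vertices $U_o,D_o$ for each $o$. Fix a bijection $\kappa_1:\Lambda\to\{1,\dots,|\Lambda|\}$ and let $\kappa_2=|\Lambda|+1-\kappa_1$. Give distinct labels to the following arcs in the listed order, breaking ties arbitrarily:

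1. $(a_i,o)$ for each occurrence $o$ in clause $i$;
2. all arcs $(o,U_o)$;
3. for $h=1$ and then $h=2$, the arcs $(U_o,z_h)$ with key $2\kappa_h(\ell(o))+1$ and the arcs $(z_h,D_o)$ with key $2\kappa_h(\overline{\ell(o)})$, by increasing key;
4. all arcs $(z_1,b_i)$;
5. all arcs $(D_o,o)$.

Every choice vertex reaches every sink through $z_1$. The only possible temporal paths from $o$ to another choice vertex $o'$ have the form $(o,U_o,z_h,D_{o'},o')$. Such a path is temporal exactly when $\kappa_h(\ell(o))<\kappa_h(\overline{\ell(o')})$. This holds for some $h$ exactly when $\ell(o)\ne\overline{\ell(o')}$. So the network represents $\varphi$. In $\mathcal G$, only the hubs can have degree above 5.

Each clause accounts for at most 6 helpers and 22 arcs, and thus for at most 28 attached vertices. Assign the hubs to clause 0 and take $K=30$. Place the slots of the attached vertices of clause $i$ in column $i$.

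Let $C_i$ consist of column $i$ together with the choice vertices and attached vertices of clause $i$. Then $|C_i|\le(M+1)+30+3=164$. Every edge not incident with a hub lies within one set $C_i$, or joins two such sets whose indices have cyclic distance at most 2. Both hubs lie in $C_0$. Hence the bags
$$C_0\cup C_1\cup C_i\cup C_{i+1}\cup C_{i+2},\qquad i=2,\dots,m-3,$$
form a path decomposition of width less than 820. ∎

### 5.5 Implications

Implications 1 and 2 follow from Theorems 1.1 and 1.2 and Proposition 2.7.

It remains to prove the directed statements in Implication 3. Orient red and blue edges downward, entry edges into $W$, exit edges out of $W$, and middle edges along the arcs of $\mathcal N$. The resulting graph is happy and has no digon. The paths in the proof of Lemma 5.3 respect this orientation. Conversely, a nontrivial closed tcc of the oriented graph has at least three vertices and is also a closed tcc of $\mathcal G$, so Lemma 5.6 applies. The size, lifetime, degrees, and pathwidth are unchanged.

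## 6 Conclusion

We have classified Nontrivial TC Subgraph for every fixed lifetime in all standard settings, and for every fixed maximum degree on simple temporal graphs. For happy undirected graphs, the running times of the elementary algorithms are optimal under the ETH, up to constants in the exponents.

Some questions remain open.

- What is the smallest treewidth for which the problem is NP-hard? We did not optimize the constant in Theorem 1.3. On simple graphs, some vertices of unbounded degree are necessary unless P = NP, by the algorithm of [6].
- Is the problem hard for maximum degree 3 or 4 when edges may have several labels? The counting argument of Proposition 2.6 does not apply there.
- The blocks in Section 4 have constant but very large size. Is there a small frame of lifetime 3?
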